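\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Quantum operations on single photon {\it qudits} with nearly minimal depth in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every linear transformation allowed on an $N$-dimensional single photon {\it qudit} is realized exactly by a square array of waveguides, with nearest-neighbor beam splitters and vacuum ancillas, in optical depth $N^{2/3}$ times a power of $\log N$. Earlier nearest-neighbor schemes have depth of order $N$. The exponent $2/3$ is optimal, and every larger exponent is reached with $O(N^2)$ beam splitters. As applications we determine, up to logarithmic factors, the least depth for maps between {\it qudits} of unequal dimension and for Positive Operator Valued Measures (POVMs).
\end{abstract}

\maketitle

A photon shared among $N$ modes, $\sum_k\psi_k a^\dagger_k|0\rangle$, is a {\it qudit} that can be processed with beam splitters and phase shifters alone. The number of layers of such elements that it crosses, the optical depth, governs the length of the device, its delay and its attenuation. It is therefore important to know how small the depth can be for a device that performs all operations on the {\it qudit}.

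Reck {\it et al.} \cite{reck} obtained every unitary operator from a triangular mesh of $N(N-1)/2$ beam splitters. He, Bergou and Wang \cite{hbw} extended this to every pure quantum operation $\psi\to K\psi$, where $K$ is an $N_2\times N_1$ {\em contraction}, $\|K\|\le1$. Their scheme has three unitary modules and at most $(N_1^2+N_2^2-|N_1-N_2|)/2$ beam splitters, and they realized any $n$-element POVM with $3n-2$ modules. The depth is of order $N$ for an $N\times N$ matrix and of order $nN$ for a POVM. Later work reduced the depth for unitaries from $2N-3$ to $N$ \cite{clements}, treated gain \cite{tischler} and larger building blocks \cite{kumar}, and gave numerical evidence that about $N$ layers also serve for nonunitary matrices \cite{tang,fldzhyan}. In all these schemes the depth remains linear in $N$.

Fewer layers suffice if distant modes can be coupled at no cost. This is known for interferometers with few occupied inputs \cite{aa}, and general unitaries have been parallelized in the related models of qubit circuits and oracle queries \cite{rosenthal,nsy,openai,berry26}. Those results do not account for the distance that light travels between elements. Waveguides can, on the other hand, be written in the bulk of a material and coupled to their neighbors in two transverse directions \cite{hoch}. Counting parameters and volume, in the manner of \cite{miller,ozaktas}, suggests a length of at least $N^{2/3}$ for such a device. To our knowledge no universal scheme has approached this limit. Here we reach it up to a power of $\log N$.

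We place the modes at the sites of an $L\times L$ array. A {\em layer} applies $2\times2$ unitaries, i.e., beam splitters with phase shifters, to disjoint pairs of neighboring sites, and phases to the other sites. A circuit ${\cal U}$ of depth $T$ is a product of $T$ layers. It {\em realizes} $K$ if $K$ is the submatrix of ${\cal U}$ from designated input sites to designated output sites. All other sites start in the vacuum. The output $K\psi$ then appears with the full probability $\|K\psi\|^2$, and for unitary $K$ no light is left outside the output sites. An {\em $(N,L,T)$ module} is an $L\times L$ array, with fixed input and output sites, on which every $N\times N$ contraction can be realized in depth $T$. The edges of the array fall into four matchings, so at the price of a factor four in depth all these circuits are settings of one fixed mesh.

Our main result is the following. {\em There is an absolute constant $c$ such that, whenever $2\le\tau\le\sqrt N$, an $(N,L,T)$ module exists with}
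\begin{equation}
L\le\lambda^c\,(N^2/\tau)^{1/3},\qquad
T\le\lambda^c\,(N\tau)^{2/3},\qquad
\lambda=\frac{\log N}{\log\tau}.
\label{main}
\end{equation}
The parameter $\tau$ is the ratio of the two bounds, the length of the device over its width. With $\tau=2$ we obtain a cube,
\begin{equation}
L,\,T=O(N^{2/3}\log^cN).
\label{cube}
\end{equation}
With $\tau=N^{3\epsilon/2}$, for any fixed $0<\epsilon\le1/3$, the logarithms disappear:
\begin{equation}
T=O(N^{2/3+\epsilon}),\qquad L^2=O(N^{4/3-\epsilon}),\qquad L^2T=O(N^2).
\label{eps}
\end{equation}
The number of beam splitters, counting those that only exchange two modes, is then of the same order as in \cite{hbw}.

The construction turns long, thin modules into a larger module of relatively smaller length. We first bundle many modules side by side into a device that couples two groups of modes weakly. We then show that a cascade of weak couplers can realize any contraction. These two steps take a length-to-width ratio $\tau^2$ to $\tau$, and increase the volume per matrix entry only by a constant factor. Repeating them gives Eq.~(\ref{main}).

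We use three known tools. First, any unitary on $s$ consecutive sites of a path can be performed in depth $s$ \cite{clements}. An $N\times N$ contraction $\Gamma$ is a corner of the unitary dilation
\begin{equation}
{\cal R}(\Gamma)=\begin{pmatrix}(I-\Gamma\Gamma^\dagger)^{1/2}&\Gamma\\ -\Gamma^\dagger&(I-\Gamma^\dagger\Gamma)^{1/2}\end{pmatrix}.
\label{julia}
\end{equation}
A serpentine path through the array thus provides an $(N,\lceil\sqrt{2N}\,\rceil,2N)$ module.

Second, any permutation of the sites of a rectangle can be performed by layers of neighbor exchanges, in depth at most three times its longer side \cite{acg}. We call this {\em routing}.

Third, we use oblivious amplitude amplification \cite{oaa}. Suppose that ${\cal U}$ realizes $B$, and use routing to make its input and output sites coincide. Let $P$ project onto these sites, so that $S=2P-I$ is one layer of phases. Expanding the two factors $S$ gives
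\begin{equation}
-P\,{\cal U}S\,{\cal U}^\dagger S\,{\cal U}P=3B-4BB^\dagger B .
\label{amp}
\end{equation}
If $B=V\sin\theta$ with $V$ unitary, the right side is $V\sin3\theta$. Hence three passes through the circuit or its inverse turn $V/2$ exactly into $V$, and nine passes do the same for $V\sin(\pi/18)$.

We now construct the weak coupler. Suppose that an $(m,L,T)$ module is available, so that $L^2\ge m$. Fix an integer $p\ge1$ and put $w=pm$. Divide a $w\times w$ matrix $\Gamma$ into $m\times m$ blocks $\Gamma^{ab}$, and call it {\em weak} if
\begin{equation}
\|\Gamma\|^2\le\frac1{2p}\qquad\mbox{and}\qquad\|\Gamma^{ab}\|\le\frac1{2p}\quad\mbox{for all }a,b.
\label{weak}
\end{equation}
{\em For every weak $\Gamma$, the unitary ${\cal R}(\Gamma)$ can be realized on an array of side $\ell=(2p+1)L$ in depth $O(T+pL)$.}

To see this, put $X={\cal R}(\Gamma)-I$. Its two diagonal $w\times w$ parts have norm at most $1-\sqrt{1-\|\Gamma\|^2}\le\|\Gamma\|^2$. By Eq.~(\ref{weak}), all the $(2p)^2$ blocks $2pX^{ab}$ of size $m$ are therefore contractions.

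Divide the input amplitudes into groups $u_1,\dots,u_{2p}$ of size $m$. Split each mode into one bypass branch of amplitude $1/\sqrt2$ and $2p$ branches of amplitude $1/\sqrt{4p}$. Send branch $a$ of group $b$ through a module set to $2pX^{ab}$. For each $a$, merge bypass $a$ and the outputs of the modules $(a,1),\dots,(a,2p)$ with the inverse splitters. The result is
\begin{equation}
\frac12u_a+\frac1{4p}\sum_{b=1}^{2p}2pX^{ab}u_b=\frac12\,[{\cal R}(\Gamma)u]_a .
\end{equation}
The modules occupy $4p^2$ squares of side $L$ and the bypasses fit into $2p$ more, so an array of side $\ell$ suffices. The splitters act in parallel on disjoint runs of $2p+1$ sites of a serpentine path and have depth $O(p)$. Routing between the stages costs $O(\ell)$. Finally, Eq.~(\ref{amp}) removes the factor $1/2$. Since ${\cal R}(\Gamma)$ is unitary, all ancillas return to the vacuum and the same array can be used again.

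Next we decompose a contraction into couplers. The decomposition is the Schur parametrization of block contractions \cite{constantinescu,tseng}. We derive it here because we need bounds on its parameters.

Let $r$ be a positive integer and let $K$ be an $rw\times2rw$ matrix with $\|K\|\le1/2$. Write $K_1,\dots,K_r$ for its successive strips of $w$ rows. The input $\psi$ occupies $2r$ registers $x_1,\dots,x_{2r}$ of $w$ modes each, and $r$ further registers $y_1,\dots,y_r$ start in the vacuum. For $i=1,\dots,r$ in turn, we let $y_i$ meet $x_1,\dots,x_{2r}$ in this order, applying ${\cal R}(\Gamma_{ij})$ to the pair $(y_i,x_j)$. We shall choose the $\Gamma_{ij}$ so that $y_i$ ends up holding $K_i\psi$.

Suppose that this has been done for the first $i-1$ strips, with couplers depending only on those strips. The $x$ registers then hold $\Delta\psi$, for a square matrix $\Delta$ depending only on $K_1,\dots,K_{i-1}$. Conservation of the norm gives
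\begin{equation}
\Delta^\dagger\Delta=I-\sum_{k<i}K_k^\dagger K_k\ge\tfrac34I .
\end{equation}
Thus $B=K_i\Delta^{-1}$ exists and satisfies $\|B\|^2\le1/3$. Write $B=(B_1\ \cdots\ B_{2r})$ in $w\times w$ blocks. Starting from $E_{2r}=I$, define for $j=2r,\dots,1$
\begin{equation}
\Gamma_{ij}=E_j^{-1}B_j,\qquad E_{j-1}=E_j\,(I-\Gamma_{ij}\Gamma_{ij}^\dagger)^{1/2}.
\label{schur}
\end{equation}
These definitions make sense, because by downward induction
\begin{equation}
E_jE_j^\dagger=I-\sum_{k>j}B_kB_k^\dagger\ge\tfrac23I .
\label{EE}
\end{equation}
Indeed, if Eq.~(\ref{EE}) holds for $j$, then $E_j$ is invertible and
$E_j(I-\Gamma_{ij}\Gamma_{ij}^\dagger)E_j^\dagger=I-\sum_{k\ge j}B_kB_k^\dagger\ge I-BB^\dagger\ge\frac23I$.
So $\Gamma_{ij}$ is a contraction, and Eq.~(\ref{EE}) holds for $j-1$.

Each meeting replaces $y_i$ by $(I-\Gamma_{ij}\Gamma_{ij}^\dagger)^{1/2}y_i+\Gamma_{ij}x_j$. In terms of the values $x_j$ before the passage of $y_i$, its final content is
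\begin{equation}
\sum_jE_j\Gamma_{ij}x_j=\sum_jB_jx_j=B\Delta\psi=K_i\psi ,
\end{equation}
as required.

Two properties of these couplers will be needed. Since $\|E_j^{-1}\|\le\sqrt{3/2}$ and $\|\Delta^{-1}\|\le2/\sqrt3$,
\begin{equation}
\|\Gamma_{ij}\|\le\sqrt2\,\|K_iZ_{ij}\| .
\label{size}
\end{equation}
Here $Z_{ij}$ is the $j$th group of $w$ columns of $(\sqrt3/2)\Delta^{-1}$, a contraction that depends only on the earlier strips. Moreover, if $K_i$ is replaced by $QK_i$ with $Q$ unitary, then $\Delta$ is unchanged and Eq.~(\ref{schur}) gives, by induction,
\begin{equation}
E_j\to QE_jQ^\dagger,\qquad\Gamma_{ij}\to Q\Gamma_{ij}.
\label{cov}
\end{equation}

For a general $K$ the couplers need not be weak. We show that they are weak for most targets, and then reduce every target to two such targets. Assume from now on that
\begin{equation}
p\le m,\qquad r\ge\kappa p,\qquad\kappa=10^8 .
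\label{cond}
\end{equation}
Put $\alpha=\sqrt2\sin(\pi/18)<1/2$. Call a unitary $V\in U(2rw)$ {\em good} if all the couplers in the two cascades for the upper and lower halves of $\alpha V$ are weak. {\em The good unitaries have Haar measure greater than $1/2$.}

The proof uses a standard estimate. Let $Q$ be Haar distributed in $U(d)$, and let $A$ and $Z$ be fixed contractions of sizes $k\times d$ and $d\times k$. Then for $t>0$
\begin{equation}
\Pr\bigl(\|AQZ\|^2>t\bigr)\le\exp(9k-td/8).
\label{haar}
\end{equation}
This is trivial for $d=1$ or $t\ge1$. Otherwise take a $1/4$-net of the unit sphere of $\mathbb C^k$ with at most $9^{2k}$ points. The norm of $AQZ$ is at most twice the largest $|u^\dagger AQZv|$ over $u,v$ in the net \cite{vershynin}. The squared modulus of an entry of $Q$ has the Beta$(1,d-1)$ distribution. Each $|u^\dagger AQZv|^2$ therefore exceeds $t/4$ with probability at most $(1-t/4)^{d-1}\le e^{-td/8}$. There are at most $9^{4k}\le e^{9k}$ pairs, which proves Eq.~(\ref{haar}).

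Now let $V$ be Haar distributed, and put $\xi=\sqrt{r/p}\ge10^4$. Consider the upper half, with strips $K_i=\alpha V_i$. The lower half has the same distribution. Conditionally on the earlier strips, $V_i$ consists of $w$ Haar distributed orthonormal rows in a space of dimension $d=2rw-(i-1)w\ge rw$, and $Z_{ij}$ is fixed. It is to keep $d$ large that we treat the two halves separately. As $\sqrt2\alpha<1$, Eqs.~(\ref{size}) and (\ref{haar}) give
\begin{equation}
\Pr\Bigl(\|\Gamma_{ij}\|^2>\frac1{\xi p}\Bigr)\le\exp(9w-\xi w/8).
\label{p1}
\end{equation}

By Eq.~(\ref{cov}) and the invariance of Haar measure, $\Gamma_{ij}$ has the same distribution as $Q\Gamma_{ij}$, with an independent Haar distributed $Q\in U(w)$. Apply Eq.~(\ref{haar}) with $d=pm$, $k=m$ and $t=\xi/(4p)$. Let $A$ select the $a$th group of $m$ rows, and let $Z$ be the $b$th group of $m$ columns of $\sqrt{\xi p}\,\Gamma_{ij}$. This gives
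\begin{equation}
\Pr\Bigl(\|\Gamma_{ij}\|^2\le\frac1{\xi p}\ \mbox{ and }\ \|\Gamma_{ij}^{ab}\|>\frac1{2p}\Bigr)\le\exp(9m-\xi m/32).
\label{p2}
\end{equation}

The bounds (\ref{p1}) and (\ref{p2}) are both at most $e^{-\xi m/64}$, and $\xi m\ge\xi p\ge\sqrt r$. The two halves contribute $4r^2(1+p^2)\le8r^4$ events in all. If none of them occurs, every coupler satisfies Eq.~(\ref{weak}). Hence
\begin{equation}
\Pr(V\mbox{ is not good})\le8r^4e^{-\sqrt r/64}<\tfrac12 ,
\end{equation}
where the last inequality holds for all $r\ge10^8$.

For an arbitrary $U\in U(2rw)$, both $V$ and $UV^\dagger$ are Haar distributed. For some $V$ they are therefore both good, and $U=(UV^\dagger)V$ is a product of two good unitaries. Randomness enters only in finding this factorization. The resulting circuit is deterministic and exact.

It remains to lay out the cascade. Arrange $3r$ tiles of side $\ell$ along a serpentine path in a square of side $\lceil\sqrt{3r}\,\rceil\ell$. Put one register in each tile, in the order $y_r,\dots,y_1,x_1,\dots,x_{2r}$. At step $t=1,\dots,3r-1$, couple and then exchange all pairs $(y_i,x_j)$ with $i+j-1=t$.

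Just before that step, $y_i$ has passed $j-1$ registers and $x_j$ has passed $i-1$. They lie in the adjacent tiles numbered $r-i+j$ and $r-i+j+1$. The pairs in one step are disjoint, and each register meets its partners in the order prescribed above. For each pair we route both registers into one of the two tiles, apply the weak coupler there, and route them back in exchanged positions. A step thus has depth $O(T+pL)$.

For a good $V$, divide the input on balanced beam splitters and send it through the two cascades, placed side by side. This realizes $(\alpha/\sqrt2)V=V\sin(\pi/18)$, and nine passes give $V$. The routing across the whole array costs $O(\sqrt r\,pL)$. Two such circuits in succession realize any element of $U(2rw)$ and therefore, by Eq.~(\ref{julia}), any $rw\times rw$ contraction. We have proved that, {\em under the conditions (\ref{cond}), an $(m,L,T)$ module yields an $(rpm,L',T')$ module with}
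\begin{equation}
L'\le C\sqrt r\,pL,\qquad T'\le Cr\,(T+pL),
\label{step}
\end{equation}
{\em where $C$ is an absolute constant.}

We can now count the resources. For real $N\ge1$ and $1\le\tau\le\sqrt N$, let $\Lambda(N,\tau)$ be the least number for which there is a $(\lceil N\rceil,L,T)$ module with $L\le\Lambda(N^2/\tau)^{1/3}$ and $T\le\Lambda(N\tau)^{2/3}$. The serpentine module shows that $\Lambda(N,\sqrt N)\le4$. Given $2\le\tau\le\sqrt N$, choose
\begin{equation}
\sigma=\min\{\tau^2,\,(N/\tau^2)^{1/3}\},\qquad\mu=\frac N{\tau^2\sigma},
\label{choice}
\end{equation}
so that $1\le\sigma\le\sqrt\mu$. The integers $m=\lceil\mu\rceil$, $p=\lceil\sigma\rceil$ and $r=\kappa\lceil\tau^2\rceil$ satisfy Eq.~(\ref{cond}) and $rpm\ge N$.

Take the module that attains $\Lambda(\mu,\sigma)$. Both its $T$ and its $pL$ are at most $2\Lambda(\mu,\sigma)(\mu\sigma)^{2/3}$, and $\mu\sigma=N/\tau^2$. Since
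\begin{equation}
\tau\,(N/\tau^2)^{2/3}=(N^2/\tau)^{1/3},\qquad\tau^2\,(N/\tau^2)^{2/3}=(N\tau)^{2/3},
\end{equation}
Eq.~(\ref{step}) gives, with an absolute constant $C'\ge1$,
\begin{equation}
\Lambda(N,\tau)\le C'\Lambda(\mu,\sigma).
\end{equation}

If the minimum in Eq.~(\ref{choice}) is attained by its second entry, then $\sigma=\sqrt\mu$ and the recursion ends at the serpentine module. Otherwise $\sigma=\tau^2$ and $\mu\le N$, so $\log\mu/\log\sigma\le\lambda/2$. This ratio never falls below $2$, so there are at most $\log_2\lambda$ steps. Hence $\Lambda(N,\tau)\le4C'^{\,\log_2\lambda}\le\lambda^c$ with $c=2+\log_2C'$, which proves Eq.~(\ref{main}). For example, one step gives depth $O(N^{3/4})$ and two steps give $O(N^{7/10})$.

These bounds are close to the best possible, even if the layout is chosen separately for each target. Almost every $N_2\times N_1$ contraction has no zero entry. Light moves by at most one site per layer. In a circuit of depth $T$ realizing such a matrix, every output therefore lies within distance $T$ of every input, and any two inputs lie within distance $2T$. All the light stays in a square of $(6T+1)^2$ sites, and elements not contained in this square can be deleted.

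A layer on $s$ sites has at most $2s$ real parameters, while the contractions form a set of real dimension $2N_1N_2$. There are countably many layouts, and a smooth image of a manifold of smaller dimension has measure zero. For almost every $K$ we must therefore have
\begin{equation}
\min\{L^2,(6T+1)^2\}\;T\ge N_1N_2,\qquad(6T+1)^2\ge\max\{N_1,N_2\}.
\label{lower}
\end{equation}
For $N\times N$ unitaries the same holds with $N^2/2$ in place of $N_1N_2$. Thus Eq.~(\ref{cube}) is optimal up to its logarithmic factor, and the depth in Eq.~(\ref{eps}) is optimal up to a constant for the number of modes used. The ancillas and the second transverse direction are both essential. With $O(N)$ modes Eq.~(\ref{lower}) forces $T=\Omega(N)$, and on a line of any length one needs $2T+1\ge N$.

Long-range wiring cannot improve the exponent of the physical length. Consider any feed-forward network in three-dimensional space with a bounded number of one- and two-mode elements per unit volume, in which all paths from inputs to outputs have length at most $D\ge1$. If $K$ has no zero entry, all the elements on such paths lie in a ball of radius $3D$. Only these $O(D^3)$ elements affect $K$. The same count gives $D=\Omega((N_1N_2)^{1/3})$ for almost every $K$.

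We turn to {\it qudits} of unequal dimension, where the freedom to choose $\tau$ becomes useful. Put $N=\min\{N_1,N_2\}$ and $M=\max\{N_1,N_2\}\ge2$. {\em Every $N_2\times N_1$ contraction can be realized with}
\begin{equation}
L,\,T=O\Bigl(\bigl[(N_1N_2)^{1/3}+M^{1/2}\bigr]\log^{c+1}M\Bigr).
\label{rect}
\end{equation}
By Eq.~(\ref{lower}) this depth is optimal up to the logarithmic factor.

The inverse circuit realizes $K^\dagger$, so we may take $K$ to be $M\times N$. Adding a zero column if necessary, we may assume $N\ge2$. Append to $K$ the block $(I-K^\dagger K)^{1/2}$ and enough zero rows to obtain an isometry $Y$ with $q=2^h$ blocks of $N$ rows, where $2\le q\le4M/N$. As in the binary tree for measurements of Andersson and Oi \cite{ao}, the polar decompositions of the two halves of $Y$ give
\begin{equation}
Y=\begin{pmatrix}Y'&0\\0&Y''\end{pmatrix}\begin{pmatrix}P'\\P''\end{pmatrix},\qquad P'^2+P''^2=I,
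\end{equation}
with isometries $Y'$ and $Y''$ of half the height. Repeating this expresses $Y$ as $h$ stages, each consisting of fewer than $q$ parallel isometries from $N$ to $2N$ modes.

Pack $q$ modules of size $2N$ into a square, and route the registers between stages. Each stage is isometric, so all the other sites remain in the vacuum. If one module has side $L_0$ and depth $T_0$, the total side is $O(\sqrt q\,L_0)$ and the total depth is $O(h[T_0+\sqrt q\,L_0])$. Choose $\tau=\sqrt{2\min\{q,N\}}$ in Eq.~(\ref{main}). Apart from the factor $\lambda^c$, both $T_0$ and $\sqrt q\,L_0$ are then $O(q^{1/3}N^{2/3})$ when $q\le N$, and $O(\sqrt{qN})$ when $q>N$. This proves Eq.~(\ref{rect}).

A POVM is now a special case. Let its $n\ge2$ elements be $\Pi_i=A_i^\dagger A_i$, with any prescribed $N\times N$ detection operators $A_i$. Stacking the $A_i$ gives an $nN\times N$ isometry. The circuit for it delivers $A_i\psi$ to the $i$th group of output sites, for all $i$ at once and with no failure outcome, in depth
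\begin{equation}
T=O\Bigl(\bigl[n^{1/3}N^{2/3}+\sqrt{nN}\,\bigr]\log^{c+1}(nN)\Bigr).
\end{equation}
Up to the logarithm, no circuit that assigns outcomes to disjoint groups of sites does better for almost any POVM, even if the output states are ignored. Generically $\Pi_1$ has no zero entry, so any two inputs reach a common site and the light is again confined to $(6T+1)^2$ sites. Generically every $\Pi_i$ has rank $N$, so at least $nN$ of these sites are illuminated. Finally, the POVMs have $(n-1)N^2$ real parameters, which requires $2T(6T+1)^2\ge(n-1)N^2$.

The same stacking applies to the Kraus operators $K_i$ of a general quantum operation, for which $\sum_iK_i^\dagger K_i\le I$. Detection that ignores the label of the output group then sees $\sum_iK_i\rho K_i^\dagger$. Merging all the groups into one set of modes is a different task, which with vacuum ancillas cannot always be done deterministically \cite{piani}.

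To summarize, the least depth of a universal nearest-neighbor circuit in three dimensions is $N^{2/3}$ up to a power of $\log N$, and the corresponding depths for rectangular maps and POVMs are determined to the same accuracy. The result is asymptotic and assumes ideal components. We have made no attempt to optimize the constants, which as derived here are far too large for present devices. Each level of the recursion repeats its modules a fixed number of times, and this is the source of the logarithmic factor in Eq.~(\ref{cube}). Whether that factor can be removed remains open.

\end{document}
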